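\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\1}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\tea}{\textit{tea}}
\newcommand{\kea}{\textit{kea}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tp}{\widetilde p}
\title{Minimal shortcuts, uniform power improvements and computational limits for closed permutation testing with endpoint augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ties make closed permutation maxT tests conservative for discrete data. Corradini, Wright, Foraita and Finos break them by comparing the $k$ largest of $m$ endpoint statistics lexicographically, and evaluate the closure over $w$ permutations in $O(wm^k)$ operations. We improve both the cost and the power of this procedure. First, we determine the unique smallest family of local tests that reproduces the closure. For fixed $k\geq2$ it reduces the cost to $O(wLm^{k-1})$, where $L$ is the number of distinct observed statistics. Second, at the same reduced cost, we construct a deterministic procedure that controls the family-wise error rate strongly and whose adjusted $p$-values never exceed those of the $k$-endpoint closure. For $k=1$ it improves the Westfall--Young procedure uniformly in linear time. In a sparse binary model, this linear procedure attains the limiting power of unadjusted Fisher tests, which is about $0.91$ in an example where every fixed-$k$ closure has limiting power below $0.001$. Finally, we show that no polynomial shortcut exists for unrestricted $k$ unless $\mathrm P=\mathrm{NP}$. The obstruction applies to every valid deterministic procedure at level $0.05$ that retains the rejections of the all-endpoint closure, even if it retains only those made at an arbitrarily small fixed level.
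\end{abstract}
\noindent\textit{Some key words:}
Closed testing; Computational complexity; Discreteness; Family-wise error rate; Permutation test; Shortcut.

\section{Introduction}

Closed testing controls the family-wise error rate by testing every intersection of $m$ hypotheses \citep{marcus}, and is feasible for large $m$ only when most intersections can be skipped. For permutation tests based on the maximum, the step-down algorithm of \citet{wy} needs $m$ local tests. With discrete outcomes, however, many permutations tie with the observed maximum, and power is lost. Known remedies include discarding endpoints that cannot reach significance \citep{tarone} and optimizing the rejection region for a few binary endpoints \citep{ristl}.

\citet{cwff} recently proposed $k$-endpoint augmentation (\kea{}), which resolves these ties using the $k$ largest endpoint statistics; the case $k=2$ is called \tea{}. Their Theorem~2 evaluates the closure with $N_k(m)=\sum_{a=1}^k\binom ma$ local tests. Power increases with $k$, but each further component multiplies the cost by a factor of order $m$, and at $k=m$ nothing is skipped. One would like a fast algorithm for $k=m$, or at least a fast valid procedure that makes the same rejections. We determine how much their shortcut can be reduced, improve the procedure itself, and show that this last goal is unattainable unless $\mathrm P=\mathrm{NP}$.

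Our first result removes all redundancy from the shortcut. If the observed statistics take $L$ distinct values, $O(Lm^{k-1})$ local tests suffice, and we identify exactly which are indispensable. For binary endpoints in groups of sizes $n_0$ and $n_1$, a statistic based on the two event counts has $L\leq(n_0+1)(n_1+1)$. At a given sample size, \tea{} is therefore linear in $m$ rather than quadratic, and $k=3$ is quadratic rather than cubic.

Our second result is a uniformly more powerful procedure with the same cost. It groups the intersections by their leading observed endpoints and lets each permutation select its own least favourable member of the group. Taking the worst case separately in each permutation is the idea behind the single-step shortcut of \citet{vfg} for sum tests, where intersections are grouped by size. Our grouping is what guarantees that all \kea{} rejections are retained, and the lexicographic structure reduces each comparison to a bounded number of operations.

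The remaining results are lower bounds. An NP-hard problem has previously arisen in closed testing for cluster inference \citep{cluster}. Our bounds concern more than the evaluation of one closure: they hold for every valid deterministic procedure that retains its rejections. They exclude polynomial time for $k=m$ unless $\mathrm P=\mathrm{NP}$, and a polynomial degree independent of $k$ unless $\mathrm{FPT}=\mathrm W[2]$.

\section{Permutation tests and closed testing}\label{sec:setup}

We use the framework of \citet{cwff}. Write $[m]=\{1,\ldots,m\}$ and $H_I=\bigcap_{j\in I}H_j$ for nonempty $I\subseteq[m]$. A finite group $\cG$ acts on the data $Z$. Whenever $H_I$ is true, the data of the endpoints in $I$ satisfy
\begin{equation}\label{eq:inv}
 Z_I\overset d=gZ_I\qquad(g\in\cG).
\end{equation}
The list $g_1=\mathrm{id},g_2,\ldots,g_w$ either enumerates $\cG$ or continues the identity with independent uniform draws, independent of $Z$. The statistics $T_j^{(r)}=T_j(g_rZ_j)$ form a $w\times m$ matrix whose first row, $t_j=T_j^{(1)}$, is the observed one. Operation counts take this matrix as given.

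Let $K_{I,k}^{(r)}$ list the $\min(k,|I|)$ largest entries of row $r$ on $I$ in decreasing order, with multiplicity. We call row $r$ \emph{$k$-counted} for $I$ if $K_{I,k}^{(r)}$ is lexicographically at least $K_{I,k}^{(1)}$. The local and adjusted \kea{} $p$-values are
\[
 p_I^{(k)}=\frac1w\,\#\{r:\text{row $r$ is $k$-counted for }I\},\qquad
 \tp_j^{(k)}=\max_{I\ni j}p_I^{(k)}.
\]
Classical maxT is the case $k=1$, and we call $k=m$ \emph{full augmentation}. An $m$-counted row is $k$-counted for every $k$, so $\tp_j^{(m)}\leq\tp_j^{(k)}$. Under $H_I$, each $p_I^{(k)}$ is super-uniform \citep{hg,gv,cwff}. Consequently, any adjusted $p$-values that are bounded below by $\tp_j^{(m)}$ control the family-wise error rate strongly.

Let $c_1>\cdots>c_L$ be the distinct observed values. Define the blocks $B_s=\{j:t_j=c_s\}$ and the suffixes $S_s=B_s\cup\cdots\cup B_L$. The following observation is the basis of the shortcut of \citet{cwff}.

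\begin{lemma}\label{lem:complete}
If $I\subseteq C$ and $K_{I,k}^{(1)}=K_{C,k}^{(1)}$, then every row that is $k$-counted for $I$ is $k$-counted for $C$.
\end{lemma}
\begin{proof}
In each row, $K_{C,k}^{(r)}\geq K_{I,k}^{(r)}$ componentwise, and both vectors are compared with the same observed vector.
\end{proof}

\section{The smallest exact shortcut}\label{sec:exact}

For $1\leq k\leq m$, define
\[
 \cF_k^*=\{C:1\leq|C|<k\}\ \cup\
 \{A\cup S_s:1\leq s\leq L,\ A\subseteq[m]\setminus S_s,\ k-|B_s|\leq|A|\leq k-1\}.
\]
A family $\cF$ is \emph{exact} for a given observed row if
\begin{equation}\label{eq:exact}
 \tp_j^{(k)}=\max_{C\in\cF:\,j\in C}p_C^{(k)}\qquad(j=1,\ldots,m)
\end{equation}
holds for every matrix with that first row.

\begin{theorem}\label{thm:exact}
The family $\cF_k^*$ is exact. If $w\geq m+2$, it is contained in every exact family. Its size satisfies
\[
 |\cF_k^*|\leq\min\bigl[N_k(m),\ N_{k-1}(m)+L\{1+N_{k-1}(m-1)\}\bigr],
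\]
where $N_0=0$. For fixed $k\geq2$, all adjusted $p$-values can be computed in $O(m\log m+wLm^{k-1})$ operations.
\end{theorem}
\begin{proof}
Let $|I|\geq k$, let $c_s$ be its $k$th largest observed value, and put $A=I\setminus S_s$. Then $C=A\cup S_s$ belongs to $\cF_k^*$, contains $I$ and has the same $k$ largest observed values. Lemma~\ref{lem:complete} gives $p_I^{(k)}\leq p_C^{(k)}$, which proves \eqref{eq:exact}. Every member of $\cF_k^*$ of size at least $k$ is obtained in this way from a set of size exactly $k$, so $|\cF_k^*|\leq N_k(m)$. The other bound counts the choices of $A$ for each $s$.

For minimality, fix $C\in\cF_k^*$ and build a matrix as follows. For each $i\in C$, include a row whose entry at $i$ exceeds $c_1$. Include one special row that agrees with the observed row on $C$. Make all other unobserved entries smaller than $c_L$. The row for $i$ is $k$-counted for $I$ exactly when $i\in I$. Thus $wp_C^{(k)}=|C|+2$, while $wp_I^{(k)}\leq|C|+1$ if $I\not\supseteq C$.

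If $I\supsetneq C$, the special row is nowhere larger than the observed row, and one of its first $k$ order statistics on $I$ is strictly smaller. This happens at position $|C|+1$ if $|C|<k$, and at position $|A|+1$ if $C=A\cup S_s$. Again $wp_I^{(k)}\leq|C|+1$. Hence $C$ is the unique maximizer of $p_I^{(k)}$, and no exact family can omit it.

For computation, a backward pass through each row stores the $k$ largest entries of every $S_s$. Each set in $\cF_k^*$ then takes constant time per row. The $p$-value of $A\cup S_s$ is recorded at each member of $A$ and once at level $s$, and a cumulative maximum over levels completes \eqref{eq:exact}.
\end{proof}

With $m=1000$ and $L=20$, for example, \tea{} needs at most $21\,000$ local tests instead of $500\,500$. The order $Lm^{k-1}$ is attained when the blocks have equal sizes. When all observed values are distinct, $\cF_k^*$ is the family of \citet{cwff}, which is therefore minimal in that case.

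\section{Permutation-specific completion}\label{sec:new}

\subsection{The procedure}

The set $A\cup S_s$ contains endpoints whose statistics fall under a given permutation. Full augmentation would count their fall as evidence against that permutation, but truncation at $k$ can hide it. We therefore complete the leading endpoints differently in each row and then compare all components.

For $k\geq2$, a \emph{cell of order $k$} is a pair $(A,s)$ in which $A$ consists of $k-1$ endpoints with observed values at least $c_s$, and $B_s\not\subseteq A$. Its \emph{members} are the sets $A\cup J$ with $J\subseteq S_s\setminus A$ and $J\cap B_s\neq\emptyset$. A cell of order $1$ is a pair $(A,s)$ with $A=\{a\}\subseteq B_s$; its members are the sets $A\cup J$ with any $J\subseteq S_s\setminus A$. A cell \emph{covers} $j$ if $j\in A$, or if $j\in S_s$ and $t_j<\min_{a\in A}t_a$.

The completion of a cell in row $r$ is
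\begin{equation}\label{eq:completion}
 I_r(A,s)=A\cup\{i^*\}\cup\{i\in S_s:T_i^{(r)}>t_i\},
\end{equation}
where $i^*$ maximizes $T_i^{(r)}$ over $B_s\setminus A$ and is omitted when $k=1$. Put
\[
 q(A,s)=\frac1w\,\#\{r:\text{row $r$ is $m$-counted for }I_r(A,s)\}.
\]
The new adjusted $p$-value is
\begin{equation}\label{eq:q}
 q_j^{(k)}=\max\Bigl\{\ \max_{C\ni j,\ |C|<k}p_C^{(m)},\quad
 \max_{(A,s)\text{ of order $k$ covering }j}q(A,s)\Bigr\},
\end{equation}
with empty maxima equal to zero. No auxiliary randomization is involved.

To analyse the procedure, fix a row and write $x_i=T_i^{(r)}$. For real $v$, let
\[
 \delta_i(v)=\1\{v\leq x_i\}-\1\{v\leq t_i\},\qquad \Delta_I=\sum_{i\in I}\delta_i .
\]
For an integer combination $f$ of these step functions, write $f\succeq0$ if $f$ vanishes identically or is positive at the largest point where it is nonzero. Setting $f\succeq f'$ when $f-f'\succeq0$ gives a total order that respects addition, and $f\geq f'$ pointwise implies $f\succeq f'$.

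If the sorted entries of row $r$ and row $1$ on $I$ first differ at some position, then $\Delta_I$ vanishes above the larger of the two values at that position. At that value it is positive if row $r$ has the larger entry, and negative otherwise. Therefore
\begin{equation}\label{eq:delta}
 \text{row $r$ is $m$-counted for $I$}\quad\Longleftrightarrow\quad\Delta_I\succeq0 .
\end{equation}

\begin{lemma}\label{lem:best}
Row $r$ is $m$-counted for $I_r(A,s)$ if and only if it is $m$-counted for some member of the cell $(A,s)$.
\end{lemma}
\begin{proof}
The completion is itself a member. Each $\delta_i$ is everywhere nonnegative or everywhere nonpositive, and within a block it increases with $x_i$. Write $\delta_i^+$ and $\delta_i^-$ for its positive and negative parts. For a member $A\cup J$ and any $i\in J\cap B_s$,
\[
 \Delta_J\leq\sum_{u\in S_s\setminus A}\delta_u^+-\delta_i^-
 \leq\sum_{u\in S_s\setminus A}\delta_u^+-\delta_{i^*}^-
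 =\Delta_{I_r(A,s)\setminus A}.
\]
For $k=1$ the same holds with the negative parts omitted. Add $\Delta_A$ and apply \eqref{eq:delta}.
\end{proof}

\subsection{Dominance and computation}

\begin{theorem}\label{thm:main}
For every matrix, every endpoint $j$ and every $1\leq k\leq m$,
\begin{equation}\label{eq:sandwich}
 \tp_j^{(m)}\leq q_j^{(k)}\leq\tp_j^{(k)},
\end{equation}
and $q_j^{(k)}$ is nonincreasing in $k$. Under \eqref{eq:inv}, rejecting $H_j$ when $q_j^{(k)}\leq\alpha$ controls the family-wise error rate strongly at level $\alpha$. All $m$ adjusted $p$-values can be computed in $O(m\log m+wm)$ operations for $k=1$, and in $O(m\log m+wLm^{k-1})$ operations for fixed $k\geq2$.
\end{theorem}
\begin{proof}
Let $j\in I$ and $|I|\geq k$. Order $I$ by decreasing observed value, placing $j$ first among its ties. Let $A$ contain the first $\max(1,k-1)$ elements, and let $c_s$ be the $k$th value. Then $I$ is a member of $(A,s)$, and this cell covers $j$. Lemma~\ref{lem:best} gives $p_I^{(m)}\leq q(A,s)$. Smaller sets appear directly in \eqref{eq:q}. This proves the first inequality in \eqref{eq:sandwich}, and hence error control.

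Next, let $(A,s)$ cover $j$. The set $C=A\cup S_s$ contains $j$. Every member of the cell is a subset of $C$ with the same $k$ largest observed values. A row that is $m$-counted for a member is $k$-counted for it, and so is $k$-counted for $C$ by Lemma~\ref{lem:complete}. Thus $q(A,s)\leq p_C^{(k)}\leq\tp_j^{(k)}$. Since $p^{(m)}$ and $p^{(k)}$ agree on sets of size less than $k$, the second inequality follows.

For monotonicity, take a cell $(A,s)$ of order $k+1$ covering $j$. Order $A$ as above, let $A'$ contain its first $\max(1,k-1)$ elements, and let $c_{s'}$ be its $k$th value. The cell $(A',s')$ of order $k$ covers $j$ and contains every member of $(A,s)$, so $q(A,s)\leq q(A',s')$ by Lemma~\ref{lem:best}. Also, $p_C^{(m)}\leq q_j^{(k)}$ for all $C\ni j$ by \eqref{eq:sandwich}. Hence $q_j^{(k+1)}\leq q_j^{(k)}$.

It remains to evaluate each cell in constant time per row. Fix a row and put $G_s=\sum_{i\in S_s}\delta_i^+$. By \eqref{eq:completion},
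\[
 \Delta_{I_r(A,s)}=G_s+E,
\]
where $E$ is a sum of at most $k$ functions $\delta_i$ with $i\in A\cup\{i^*\}$. Thus $E\geq-k$, and $E$ has at most $2k$ jumps. With $\Gamma_s=\min(G_s,k+1)$, the functions $G_s+E$ and $\Gamma_s+E$ have the same sign at every point. As $v$ decreases, $\Gamma_s+E$ remains zero only while each jump of $\Gamma_s$ is cancelled by a jump of $E$. The highest $2k+1$ jumps of $\Gamma_s$ therefore suffice to decide \eqref{eq:delta}.

We construct $\Gamma_s$ for $s=L,\ldots,1$ in turn, starting from $\Gamma_{L+1}=0$. For $v>c_s$, the value $G_s(v)$ is the number of $i\in S_s$ with $x_i>t_i$ and $x_i\geq v$. Above $c_s$, the function $\Gamma_s$ is thus determined by the $k+1$ largest such $x_i$ and has at most $k+1$ jumps. These values can be updated in constant time per endpoint. For $v\leq c_s$ we have $\Gamma_s(v)=\Gamma_{s+1}(v)$. If the jumps are stored on a stack with the highest on top, passing from $\Gamma_{s+1}$ to $\Gamma_s$ removes at most $k+1$ jumps and adds at most $k+2$. The endpoint $i^*$ is found among the $k$ largest entries of $B_s$, which are stored once per block.

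Each row consequently costs $O(m)$ operations, plus a constant for each cell and each set of size less than $k$. There are $m$ cells for $k=1$ and at most $L\binom m{k-1}$ for $k\geq2$. A cell covers $A$ together with either $S_s$ or $S_{s+1}$, where $S_{L+1}=\emptyset$. The maxima in \eqref{eq:q} can therefore be aggregated as in Theorem~\ref{thm:exact}.
\end{proof}

Even when $L=m$, the bound $O(wm^k)$ can be reduced once $w$ grows as a power of $m$. The next result uses fast matrix multiplication and is of theoretical interest only.

\begin{proposition}\label{prop:mm}
For fixed $k\geq2$ and arbitrary $L$, all $q_j^{(k)}$ can be computed in $m^{k+o(1)}(1+wm^{-0.15})$ operations.
\end{proposition}
\begin{proof}
There are $O(m^{k-1})$ sets of size less than $k$ and cells with $A\subseteq B_s$; evaluate these as before. Any other cell has the form $(\{a\}\cup A',s)$ with $a\notin S_s$. Row $r$ contributes to it exactly when $\delta_a+f\succeq0$, where $f$ depends only on $r$ and on the pair $u=(A',s)$. There are $O(m^{k-1})$ such pairs.

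In each row, sort the functions $\delta_a$ increasingly under $\succeq$, obtaining distinct ranks $\rho_r(a)$. The sign evaluation in Theorem~\ref{thm:main} applies to $\delta_a+f$ for every $a$. Binary search therefore gives a threshold $\theta_r(u)$ such that $\delta_a+f\succeq0$ exactly when $\rho_r(a)\geq\theta_r(u)$. All thresholds cost $O(wm^{k-1}\log m)$ operations.

We count the rows satisfying this inequality by the method of \citet{matousek}. Put $b=\lceil m^{0.15}\rceil$, cut the ranks into $b$ intervals of length $O(m/b)$, and process $b$ rows and $m$ pairs $u$ at a time. There are $O(m^2)$ triples $(a,u,r)$ with rank and threshold in the same interval, and these are checked directly. Those with the rank in a higher interval are counted by multiplying an $m\times b^2$ and a $b^2\times m$ zero--one matrix, whose inner index is a row together with an interval. Such a product takes $m^{2+o(1)}$ operations when the inner dimension is at most $m^{0.302}$ \citep{legall}. There are $O(m^{k-2}\lceil w/b\rceil)$ batches.
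\end{proof}

\subsection{Power comparisons with sparse outcomes}

The gain in \eqref{eq:sandwich} can be large, already for $k=1$. A row that is $m$-counted for $I_r(\{a\},s)$ has an entry of at least $t_a$ on that set, so
\begin{equation}\label{eq:free}
 q(\{a\},s)\leq p_{\{a\}}^{(1)}+\frac1w\,
 \#\{r:T_i^{(r)}\geq t_a\text{ and }T_i^{(r)}>t_i\text{ for some }i\in S_s\setminus\{a\}\}.
\end{equation}
An endpoint observed at its largest attainable value adds nothing to the last term, however often its permuted statistic reaches $t_a$.

To quantify this, consider independent binary endpoints in two groups of $n_1$ subjects each. We use all permutations and the pooled standardized difference in proportions, set to zero for constant endpoints. The event probability is $\theta\in(0,1)$ for treated subjects at $m_1$ signal endpoints and $\pi_m$ in all other cases. For $x=0,\ldots,n_1$, let
\[
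 f(x)=\binom{n_1}{x}\Big/\binom{2n_1}{x},\qquad
 F(x)=\sum_{y\geq x}\binom{n_1}{y}^2\Big/\binom{2n_1}{n_1}.
\]
Here $f(x)$ is Fisher's one-sided $p$-value for $x$ events, all among the treated. The quantity $F(x)$ is the probability that a random permutation keeps at least $x$ treated subjects in the treatment group. Fix $\alpha\in[f(n_1),1)$ and put $x_\alpha=\min\{x:f(x)\leq\alpha\}$. Write $\tp_j^U$ for the shared-uniform maxT closure of \citet{cwff}, in which the tied rows of every local test are weighted by one uniform variable $U$.

\begin{proposition}\label{prop:power}
Fix $n_1$, $\theta$ and $k$. Let $m\to\infty$ with $m_1\to\infty$, $m_1\pi_m\to0$ and $m\pi_m^{x_\alpha}\to0$. If $j$ is a signal endpoint and $X\sim\mathrm{Bin}(n_1,\theta)$, then
\begin{align*}
 \lim\pr(q_j^{(k)}\leq\alpha)&=\pr\{f(X)\leq\alpha\},\\
 \limsup\pr(\tp_j^{(k)}\leq\alpha)&\leq\pr\{F(X)\leq\alpha\},\\
 \limsup\pr(\tp_j^{U}\leq\alpha)&\leq E\min\{1,\alpha/F(X)\}.
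\end{align*}
\end{proposition}
\begin{proof}
With probability tending to one, three conditions hold: no signal has a control event; every null endpoint has fewer than $x_\alpha$ events; and every subset of the treated subjects is the event set of at least $k$ signals. The first two follow from union bounds and the third from $m_1\to\infty$. Assume all three, and let $j$ have $x$ events.

An endpoint with $y\leq n_1$ events has largest attainable statistic $\tau(y)=\{2n_1y/(2n_1-y)\}^{1/2}$, which is strictly increasing in $y$. Every signal is observed at this maximum. Suppose that $x\geq x_\alpha$. No null endpoint reaches $\tau(x)$ in any row. Hence, for a cell $(\{a\},s)$ of order $1$ covering $j$, the endpoint $a$ is a signal with at least $x$ events and the last term of \eqref{eq:free} vanishes. Thus $q_j^{(k)}\leq q_j^{(1)}\leq f(x)\leq\alpha$. If $x<x_\alpha$, then $q_j^{(k)}\geq p_{\{j\}}^{(m)}=f(x)>\alpha$. This gives the first limit.

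Let $I$ consist of the signals with exactly $x$ events. No entry on $I$ exceeds $\tau(x)$. In every row that keeps at least $x$ treated subjects in the treatment group, at least $k$ entries on $I$ equal $\tau(x)$. Therefore $\tp_j^{(k)}\geq F(x)$ and $\tp_j^U\geq UF(x)$, which gives the other two bounds.
\end{proof}

The first limit is also the limiting power of Fisher's test without multiplicity adjustment. For $n_1=25$, $\alpha=0.05$ and $\theta=0.3$, we have $x_\alpha=5$ and $F(15)>0.05$. The linear procedure $q^{(1)}$ has limiting power $\pr(X\geq5)\approx0.91$. Every fixed-$k$ augmentation has limiting power at most $\pr(X\geq16)<0.001$, and the bound for shared-uniform randomization is below $0.06$. This regime is favourable to our procedure, because signals have no control events in the limit. Under other alternatives, \eqref{eq:sandwich} guarantees no loss relative to \kea{} of the same order.

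\section{Computational limits}\label{sec:hard}

\subsection{Valid procedures}

Hardness of evaluating $\tp^{(k)}$ would leave open the possibility of a faster and more powerful procedure. We therefore consider arbitrary procedures. Let $Z$ be a $w\times m$ matrix of nonnegative integers, let $\cG$ consist of the cyclic shifts of its rows, and let $T_j$ be the first entry of column $j$. Under full enumeration, the matrix of statistics is $Z$ itself.

A \emph{procedure} is a deterministic algorithm that maps $Z$ to a set of rejected endpoints. It is \emph{valid at level $\alpha$} if, for every $I$ and every distribution of $Z$ satisfying \eqref{eq:inv} for $I$, it rejects an endpoint in $I$ with probability at most $\alpha$. All \kea{} closures and the procedures of Section~\ref{sec:new} are valid in this sense.

Let $Z[r]$ be the shift that brings row $r$ to the top. Let $Z[r;V]$ be this matrix with the columns outside $V$ replaced by zeros. Zero columns only append zeros to the sorted rows. Hence, in $Z[r;V]$,
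\begin{equation}\label{eq:zero}
 p_J^{(k)}=p_{J\cap V}^{(k)}\qquad\text{whenever }J\cap V\neq\emptyset.
\end{equation}
The next lemma is a finite form of the principle that every valid procedure induces valid local tests \citep{ghs}.

\begin{lemma}\label{lem:count}
Fix $Z$ and $I$, and let $V_1,\ldots,V_w$ be supersets of $I$. A procedure valid at level $\alpha$ rejects an endpoint in $I$ on input $Z[r;V_r]$ for at most $\alpha w$ values of $r$.
\end{lemma}
\begin{proof}
If $R$ is uniform on $\{1,\ldots,w\}$, the columns of $Z[R;V_R]$ in $I$ have a shift-invariant distribution. Apply validity to this random matrix.
\end{proof}

\subsection{Full augmentation}

We use the following consequence of the 2-to-2 games theorem \citep{dkkms,kms23,kms25}, stated for the complementary graph. For every $\varepsilon>0$, it is NP-hard to distinguish $n$-vertex graphs with a clique of size at least $(1-2^{-1/2}-\varepsilon)n$ from those in which all cliques have size at most $\varepsilon n$.

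\begin{theorem}\label{thm:np}
Fix $0<\alpha'\leq\alpha<1-2^{-1/2}\approx0.293$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time procedure is valid at level $\alpha$ and rejects every $H_j$ with $\tp_j^{(m)}\leq\alpha'$. This remains true when all statistics lie in $\{0,1,2\}$.
\end{theorem}
\begin{proof}
Given a graph on $n$ vertices, take $w=m=n$. Set $Z_{uv}=2$ if $u=v$, $Z_{uv}=1$ if $u$ and $v$ are adjacent, and $Z_{uv}=0$ otherwise. Let $V_r$ consist of $r$ and its neighbours, and put $Y_r=Z[r;V_r]$.

Consider the input $Y_r$ and a set $J$ with $r\in J\subseteq V_r$. The sorted observed row on $J$ is $(2,1,\ldots,1)$. The row of vertex $u$ is $m$-counted for $J$ exactly when $u\in J$ and $u$ is adjacent to all other vertices of $J$. These vertices form a clique containing $r$, and this clique is all of $J$ if $J$ is a clique. By \eqref{eq:zero}, on input $Y_r$,
\begin{equation}\label{eq:clique}
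 \tp_r^{(m)}=n^{-1}\max\{|J|:J\text{ is a clique containing }r\}.
\end{equation}

Run the supposed procedure on $Y_1,\ldots,Y_n$. If all cliques have size at most $\alpha'n$, then by \eqref{eq:clique} it rejects $H_r$ on input $Y_r$ for every $r$. Suppose instead that there is a clique $I$ with $|I|>\alpha n$. Then $I\subseteq V_r$ for all $r\in I$. Apply Lemma~\ref{lem:count}, using $[m]$ in place of $V_r$ for $r\notin I$. It shows that for some $r\in I$ the procedure does not reject $H_r$ on input $Y_r$. The $n$ calls thus distinguish the two cases, which is NP-hard by the stated result with $\varepsilon<\min(\alpha',1-2^{-1/2}-\alpha)$.
\end{proof}

Equation \eqref{eq:clique} also shows that exact evaluation of $\tp_j^{(m)}$ is NP-hard. This persists for binary endpoints in two balanced groups when the permutation list is part of the input. To realize a $w\times m$ matrix $T$ with entries in $\{0,1,2\}$, form $4w-2$ treated--control pairs. Reserve two pairs for each $r\geq2$, and let $g_r$ swap the subjects within those pairs. Choose their outcomes at endpoint $j$ so that the swap changes the treated total by $T_j^{(r)}-t_j$. Use the other $2w$ pairs to make the observed treated and control totals $2w-2+t_j$ and $2w-t_j$. All endpoints then have the same pooled total, so the standardized differences are a common increasing function of $T_j^{(r)}$.

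\subsection{Dependence on the order of augmentation}

Theorem~\ref{thm:np} does not exclude a running time such as $2^kwm$, which would be useful for moderate $k$. The next result addresses this possibility. The set cover problem asks whether at most $\kappa$ of $n$ given sets cover a universe of $d$ elements. It is $\mathrm W[2]$-complete with parameter $\kappa$ \citep{df}.

\begin{theorem}\label{thm:w2}
Fix a rational $\alpha\in(0,1)$ and let $k\geq2$. Suppose that a procedure is valid at level $\alpha$ and rejects every $H_j$ with $\tp_j^{(k)}\leq\alpha$. Then set cover with $\kappa=k-1$ can be decided by one call to this procedure, with $m=(k-1)n+1$, $w=O(d+k)$ and $L=k$. Consequently, unless $\mathrm{FPT}=\mathrm W[2]$, no algorithm provides such a procedure for every $k$ in time $\phi(k)(wm)^c$, with $\phi$ computable and $c$ constant.
\end{theorem}
\begin{proof}
For $a=1,\ldots,k-1$, create a block with one endpoint for each of the $n$ sets and with observed value $c_a=2(k-a)+2$. Add an endpoint $z$ with observed value $2$. Besides the observed row, include the following $h=d+k-1$ rows.
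\begin{itemize}
\item The \emph{element row} for $e$ has entry $1$ at $z$. At any other endpoint $i$, it has entry $t_i+1$ if the set of $i$ contains $e$, and $t_i$ otherwise.
\item The \emph{guard row} for block $a$ agrees with the observed row on earlier blocks. It has entry $c_a-1$ on block $a$, entry $1$ on later blocks, and entry $c_a$ at $z$.
\end{itemize}
Add zero rows until $w=\lceil h/\alpha\rceil$. Then $w\geq h+1$ and $h\leq\alpha w<h+1$. Call this matrix $Z$. We show that the procedure rejects $H_z$ on input $Z$ exactly when no cover exists.

Suppose that no cover exists, and let $z\in I$. Assume first that $I$ has two or more endpoints in one block. Let $a$ be the first such block, and let $u\leq a-1$ be the number of endpoints of $I$ in earlier blocks. On $I$, the sorted guard row for $a$ agrees with the sorted observed row in its first $u$ positions. It then continues with $(c_a,c_a-1)$, against the observed $(c_a,c_a)$. Since $u+2\leq k$, this row is not $k$-counted.

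Otherwise $|I|\leq k$, and some element is not covered by the sets of $I\setminus\{z\}$. Its row agrees with the observed row on $I$ except for a smaller entry at $z$, so it is not $k$-counted. Zero rows are never counted. In both cases $p_I^{(k)}\leq h/w\leq\alpha$, and the procedure must reject $H_z$.

Now suppose that a cover exists. Let $I$ consist of $z$ and one endpoint from each block, chosen so that their sets form a cover. Then $|I|=k$, so comparisons on subsets of $I$ are not truncated. We claim that each of the $h$ rows $r$ has an endpoint $y_r\in I$ such that row $r$ is lexicographically strictly larger than row $1$ on every $J$ with $y_r\in J\subseteq I$.

For an element row, take an endpoint whose set contains the element. Its entry increases and no other block entry decreases, while the entry at $z$ is the smallest in both rows. For the guard row of block $a$, take $y_r=z$. The entries in earlier blocks agree. If $J$ misses block $a$, the next entry is $c_a$, against an observed value of at most $c_a-2$. If $J$ meets block $a$, the next two entries are $(c_a,c_a-1)$, against $c_a$ followed by a value of at most $c_a-2$. This proves the claim.

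On input $Z[r;I]$, neither the original first row nor any zero row is $k$-counted for a set containing $y_r$, by the claim and \eqref{eq:zero}. Hence $\tp_{y_r}^{(k)}\leq h/w\leq\alpha$, and the procedure rejects an endpoint in $I$ on each of these $h$ inputs. Apply Lemma~\ref{lem:count} with $V_1=[m]$ and all other $V_r$ equal to $I$. Since $h+1>\alpha w$, the procedure cannot also reject $H_z$ on input $Z$.
\end{proof}

\section{Discussion}

Discreteness creates the ties that augmentation resolves, and it also makes the closure cheaper, since one factor $m$ in the cost can be replaced by the number of distinct observed values. At this reduced cost, permutation-specific completion retains every \kea{} rejection and can add many more. The case $k=1$ is a deterministic replacement for step-down maxT with the same order of complexity. The case $k=2$ replaces \tea{} in $O(m\log m+wLm)$ operations. Increasing $k$ moves monotonically towards full augmentation. Theorems~\ref{thm:np} and~\ref{thm:w2} show that this limit cannot be reached in polynomial time, and that the degree cannot stay bounded along the way, under the respective complexity assumptions.

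Three questions remain. First, Theorem~\ref{thm:exact} settles the size of a shortcut that selects local tests from the observed statistics, but we do not determine the best exponent for unrestricted algorithms at a fixed $k$. Such bounds have traditionally been derived from the exponential time hypothesis or its strong form. We do not use these hypotheses, whose refutation was recently announced \citep{openai}. Second, our lower bounds for arbitrary procedures use cyclic shifts, and we have not proved them for balanced binary designs with randomly sampled permutations. Third, our power comparisons are pointwise or asymptotic. We report no simulations, and the size of the gain at moderate $m$ remains to be measured.

\end{document}
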